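\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\operatorname{Id}}

\title{A Duality Proof of Minimax Rates for\\ Smooth Plugin Optimal Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manole, Balakrishnan, Niles-Weed and Wasserman showed that plugging kernel or wavelet
density estimators into the optimal transport problem gives minimax optimal estimators
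of smooth transport maps. They also bounded the bias and risk of the resulting estimator
of the squared Wasserstein distance. We prove these results, under the original
hypotheses, by one short argument. Kantorovich duality bounds the squared error of the
map by the pairing of the error in the potentials with the error in the densities, and
the Cauchy--Schwarz inequality closes the estimate. We need no auxiliary couplings,
no convergence rates in Wasserstein distance, no uniform concentration inequalities,
and no regularity of the fitted map. The central limit theorem for the plugin distance
reduces to the classical one.
\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be absolutely continuous distributions on a domain $\Omega$ of
dimension $d$. Among the maps $T$ with $T_\#P=Q$, the optimal transport map $T_0$
minimizes the mean squared displacement, and the minimal value is the squared Wasserstein
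distance $W_2^2(P,Q)$. A basic statistical problem is to estimate these two objects
from samples. \citet{HR} proved that $\alpha$-H\"older maps cannot be estimated in
squared $L^2(P)$ loss at a rate faster than $n^{-2\alpha/(2(\alpha-1)+d)}\vee n^{-1}$.

The main result of \citet{MBNW} is that a very simple method attains this rate. One
estimates the $(\alpha-1)$-H\"older densities, and computes the optimal transport map
$\hat T$ between the fitted distributions $\hat P$ and $\hat Q$. Up to a logarithmic
factor when $d=2$, both the risk of $\hat T$ and the bias of $W_2^2(\hat P,\hat Q)$ are
then at most of order
\begin{equation}\label{eq:rate}
R_n=\begin{cases} 1/n, & d=1,\\ (\log n)/n, & d=2,\\
n^{-\frac{2\alpha}{2(\alpha-1)+d}}, & d\ge3.\end{cases}
\end{equation}
They prove this for one-sample wavelet estimators on the cube (their Theorem~10) and for
two-sample kernel estimators on the torus (their Theorem~18). Our purpose is to give a
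simpler proof of both theorems.

\medskip\noindent\textbf{Our Contributions.}
\begin{enumerate}
\item[(i)] In Section~\ref{sec:stab}, we bound the errors of the map and of the
linearized Wasserstein distance directly by the negative Sobolev error of the
\emph{linear} density estimators, which may take negative values. The proof is a
self-bounding inequality obtained from weak duality.
\item[(ii)] In Section~\ref{sec:upper}, we deduce both theorems in full. The remaining
work consists of geometric sums, a fourth moment, and Bernstein's inequality at a single
point. Kernels and wavelets are handled together. For wavelets in dimension two, we
obtain $(\log n)/n$ in place of the original $(\log n)^2/n$.
\item[(iii)] We obtain the bias and risk of the plugin distance from a single mean-square
expansion. In Section~\ref{sec:clt}, the same expansion gives the limit law.
\end{enumerate}

\noindent\textbf{Related Work.}
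The original proof bounds the error of the map by $W_2(\hat P,P)+W_2(\hat Q,Q)$. In the
two-sample case, it does so by applying Caffarelli's theory to the fitted potentials.
\citet{BM} removed that step, and theirs is the simplest earlier approach that we know.
They bound the semi-dual gap below by $\|\hat T-T_0\|^2_{L^2(\hat P)}$ and, by constructing
couplings, above by Wasserstein distances. To obtain rates from their bound, one must
still control $W_2(\hat P,P)$. This is done by comparing it with a negative-order norm
\citep{Peyre,NWB}, on an event where the fitted density is well behaved everywhere.
One must also pass from $L^2(\hat P)$ to $L^2(P)$. The claims about the distance require
the separate bias and variance calculations of \citet{MBNW}.

We keep the lower bound on the gap, which goes back to \citet{Gigli}; see also
\citet{LN}, \citet{GS} and \citet{BM}. We replace the upper bound. Pairing a difference
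of potentials with a difference of measures is a familiar device \citep{DGS,DM}, but
the pairing is usually bounded through the size or Lipschitz constant of the potentials,
which loses the sharp rate. Our observation is that, if the gap is bounded below in
\emph{both} directions of transport, it controls the $\dot H^1$ errors of both potentials.
The pairing can then be absorbed into the gap.

Negative Sobolev norms are not new in this problem. \citet{MBNW} derive a one-sample bound
in this norm from Peyre's inequality. \citet{LZC} prove a related bound for barycenters
by a coupling construction, and \citet{CDK} obtain two-marginal stability by linearizing
the Monge--Amp\`ere equation. These arguments assume that the perturbed densities are
bounded above and below. Our variance calculation is of the kind used by \citet{BL} and
\citet{Divol}. That the smoothness of two functions adds up in the bias of their pairing
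is an idea used by \citet{GN} and \citet{MBNW}.

\medskip\noindent\textbf{Notation.}
Throughout, $\Omega$ is the cube $[0,1]^d$ or the torus $\T^d=\R^d/\mathbb Z^d$. We set
$\cX=[0,1]^d$ in the first case and $\cX=\R^d$ in the second, where functions on $\Omega$
are viewed as periodic functions on $\cX$. Integrals are over $\Omega$, and are taken
with respect to Lebesgue measure unless indicated otherwise. The Euclidean norm is
$\|\cdot\|$, and the Lebesgue norms are $\|\cdot\|_r$. We write $\cC^s(\Omega;M)$ for the
H\"older ball of radius $M$, and $\cC^s(\Omega;M,\gamma)$ for its elements which are at
least $1/\gamma$. For $f\in L^1(\Omega)$ with $\int f=0$, let
\[
\|f\|_{-1}=\sup\Big\{\int fg:\ g\text{ Lipschitz on }\Omega,\ \|\nabla g\|_2\le1\Big\}.
\]
The densities of $P$ and $Q$ are $p$ and $q$. The notation $a\lesssim b$ means
$a\le Cb$, with $C$ depending only on the parameters listed in the result being proved.

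\section{Background on Optimal Transport}\label{sec:background}

We use two classical results. The first is Kantorovich duality together with Brenier's
theorem; see \citet[Chapter~1]{Santambrogio}, and \citet{CE} for the torus. Any two
absolutely continuous distributions $P,Q$ on $\Omega$ admit Kantorovich potentials
$\phi,\psi:\Omega\to\R$, which can be taken $2\sqrt d$-Lipschitz, such that
\begin{equation}\label{eq:dual}
\phi(x)+\psi(y)\le\|x-y\|^2\quad(x,y\in\cX),\qquad
W_2^2(P,Q)=\int\phi\,dP+\int\psi\,dQ.
\end{equation}
The first inequality implies that $\int\phi\,dP'+\int\psi\,dQ'\le W_2^2(P',Q')$ for all
$P',Q'$ (weak duality). The maps $T=\Id-\nabla\phi/2$ and $S=\Id-\nabla\psi/2$ are the
optimal transport maps from $P$ to $Q$ and from $Q$ to $P$. They are almost everywhere
inverse to each other, and
\begin{equation}\label{eq:primal}
W_2^2(P,Q)=\int\|T(x)-x\|^2dP(x)=\int\|S(y)-y\|^2dQ(y).
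\end{equation}
The Brenier potential $\varphi=(\|\cdot\|^2-\phi)/2$ is convex, and
$(\|\cdot\|^2-\psi)/2$ is its conjugate
$\varphi^*(y)=\sup_{x\in\cX}\{\langle x,y\rangle-\varphi(x)\}$. Thus $T=\nabla\varphi$ and
$S=\nabla\varphi^*$. A subscript $0$ marks these objects for the population pair, and a
hat marks them for the fitted pair. The curvature condition of \citet{MBNW} is as follows.
\begin{enumerate}
\item[\textbf{A1($\lambda$)}] $\varphi_0$ is $\cC^2$, and
$\lambda^{-1}I_d\preceq\nabla^2\varphi_0\preceq\lambda I_d$ on $\cX$.
\end{enumerate}
When it holds, $\phi_0$ and $\psi_0$ are the potentials induced by this $\varphi_0$. They
satisfy \eqref{eq:dual}--\eqref{eq:primal}, and their Lipschitz constants are bounded in
terms of $d$ and $\lambda$.

The second result is the periodic form of Caffarelli's interior regularity theory
\citep{Caffarelli,CE,Figalli}, which is also a background result in the original proof.
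We apply it only to the population pair, and only on the torus.

\begin{theorem}[Regularity on the Torus]\label{thm:reg}
Let $\alpha>1$ be a noninteger, and let $p,q\in\cC^{\alpha-1}(\T^d;M,\gamma)$. Then, up to
additive constants, $\phi_0,\psi_0\in\cC^{\alpha+1}(\T^d;C)$, where $C$ depends only on
$d,\alpha,M,\gamma$.
\end{theorem}

\section{The One- and Two-Sample Problems}

\subsection{A General Stability Bound}\label{sec:stab}

Let $\tilde p,\tilde q\in L^1(\Omega)$ have integral one. They may change sign. Let
$\hat P$ and $\hat Q$ be the distributions with densities
\begin{equation}\label{eq:trunc}
\hat p=\frac{\tilde p_+}{\int\tilde p_+},\qquad \hat q=\frac{\tilde q_+}{\int\tilde q_+},
\end{equation}
and let $\hat T$ be the optimal transport map from $\hat P$ to $\hat Q$. We measure the
error of $\tilde q$, and likewise that of $\tilde p$, by
\[
\cE(\tilde q,q)=\|\tilde q-q\|_{-1}^2+\int(q/2-\tilde q)_+ .
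\]

\begin{proposition}\label{prop:stab}
Assume \textup{A1($\lambda$)} and $q\ge1/\gamma$. Assume also that either $p\ge1/\gamma$ or
$\tilde p=p$. Then, for a constant $C$ depending only on $d,\lambda,\gamma$,
\[
\|\hat T-T_0\|_{L^2(P)}^2+
\Big|W_2^2(\hat P,\hat Q)-\int\phi_0\tilde p-\int\psi_0\tilde q\Big|
\le C\big[\cE(\tilde p,p)+\cE(\tilde q,q)\big].
\]
\end{proposition}

The proof is in Appendix~\ref{app:stab}. Two features of the bound will be useful.
\begin{itemize}
\item The first term of $\cE$ is a squared Hilbert norm of a linear statistic. Its moments
can be computed without any optimal transport.
\item The second term accounts both for the truncation \eqref{eq:trunc} and for the change
from $L^2(\hat P)$ to $L^2(P)$. It is an integral, so by Fubini's theorem it is enough to
control $\tilde q$ at one point at a time.
\end{itemize}

\subsection{Upper Bounds for Kernel and Wavelet Estimators}\label{sec:upper}

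Fix $\alpha>1$ and $M,\gamma>0$. Let $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$ be
independent i.i.d.\ samples, with $n,m\ge2$ and empirical measures $P_n,Q_m$. Let
$h_n\asymp n^{-1/(d+2(\alpha-1))}$. The linear density estimators are
\[
\tilde p=\int k_{h_n}(\cdot,x)\,dP_n(x),\qquad \tilde q=\int k_{h_m}(\cdot,y)\,dQ_m(y),
\]
and $\hat P,\hat Q,\hat T$ are defined as in Section~\ref{sec:stab}. We consider the two
settings of \citet{MBNW}.
\begin{enumerate}
\item[\textbf{(T)}] \emph{Two-sample kernel estimators.} Here $\Omega=\T^d$ and
$p,q\in\cC^{\alpha-1}(\Omega;M,\gamma)$. We take
$k_h(x,y)=\sum_{l\in\mathbb Z^d}h^{-d}K((x-y+l)/h)$. The kernel $K\in\cC_c^\infty(\R^d)$ is
even, and its Fourier transform satisfies
$|\mathcal FK(\xi)-1|\le\kappa\|\xi\|^{2\alpha}$ for some $\kappa$ and all $\xi$.
\item[\textbf{(C)}] \emph{One-sample wavelet estimators.} Here $\Omega=[0,1]^d$ and
$q\in\cC^{\alpha-1}(\Omega;M,\gamma)$, while $P$ is any known absolutely continuous
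distribution. We set $\tilde p=p$, $P_n=P$ and $n=\infty$. For $h=2^{-J}$, we let $k_h$ be
the kernel of the orthogonal projection onto the span of the scaling functions and the
wavelets of level at most $J$. The basis is the boundary-corrected Daubechies system of
\citet{CDV}, with $N>\alpha+1$ vanishing moments.
\end{enumerate}
Constants may now depend on $d,\alpha,M,\gamma,\lambda$, on the kernel or wavelet system,
and on the constants in the choice of $h_n$. Recall the rate $R_n$ from \eqref{eq:rate}.

\begin{theorem}[Kernel and Wavelet Estimators]\label{thm:main}
The following hold in both settings.
\begin{enumerate}
\item[(i)] \textup{(Optimal Transport Maps)} In setting \textup{(C)}, assume
\textup{A1($\lambda$)}. Then
\[
\E\|\hat T-T_0\|^2_{L^2(P)}\le CR_{n\wedge m}.
\]
\item[(ii)] \textup{(Wasserstein Distances)} In setting \textup{(T)}, assume
$\alpha\notin\mathbb N$. In setting \textup{(C)}, assume
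$\varphi_0^*\in\cC^{\alpha+1}(\Omega;\lambda)$ and $\gamma^{-1}\le p\le\gamma$. Then
\begin{equation}\label{eq:expansion}
W_2^2(\hat P,\hat Q)-W_2^2(P,Q)=\int\phi_0\,d(P_n-P)+\int\psi_0\,d(Q_m-Q)+r_{nm},
\end{equation}
where $(\E r_{nm}^2)^{1/2}\le CR_{n\wedge m}$. In particular,
\begin{align*}
\big|\E W_2^2(\hat P,\hat Q)-W_2^2(P,Q)\big|&\le CR_{n\wedge m},\\
\E\big|W_2^2(\hat P,\hat Q)-W_2^2(P,Q)\big|^2&\le
\bigg[CR_{n\wedge m}+\sqrt{\frac{\Var_P[\phi_0(X)]}{n}+\frac{\Var_Q[\psi_0(Y)]}{m}}\,\bigg]^2.
\end{align*}
\end{enumerate}
\end{theorem}

Setting (C) gives Theorem~10 of \citet{MBNW}, and setting (T) gives their Theorem~18.
Besides Proposition~\ref{prop:stab}, the proof uses only the following lemma on density
estimation. In setting (T), it applies to $\tilde p$ as well.

\begin{lemma}\label{lem:density}
In both settings,
\begin{enumerate}
\item[(i)] $\E[\cE(\tilde q,q)^2]\lesssim R_m^2$;
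\item[(ii)] $\E\big(\int g\tilde q-\int g\,dQ_m\big)^2\lesssim
\|g\|_{\cC^{\alpha+1}}^2R_m^2$ for all $g\in\cC^{\alpha+1}(\Omega)$, provided that
$\alpha\notin\mathbb N$ in setting \textup{(T)}.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:density} is proved in Appendix~\ref{app:density}, and
Theorem~\ref{thm:main} in Appendix~\ref{app:main}.

\section{Central Limit Theorems for Wasserstein Distances}\label{sec:clt}

When $2(\alpha+1)>d$, we have $\sqrt nR_n\to0$. The remainder in \eqref{eq:expansion} is
then negligible, and the leading terms are averages of fixed bounded functions.
The classical central limit theorem gives the following limit laws of \citet{MBNW}.

\begin{corollary}
Assume the conditions of Theorem~\textup{\ref{thm:main}(ii)}, and let $2(\alpha+1)>d$.
In setting \textup{(C)},
$\sqrt m\,(W_2^2(P,\hat Q)-W_2^2(P,Q))\rightsquigarrow N(0,\Var_Q[\psi_0(Y)])$.
In setting \textup{(T)}, as $n,m\to\infty$ with $n/(n+m)\to\rho$,
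\[
\sqrt{\frac{nm}{n+m}}\big(W_2^2(\hat P,\hat Q)-W_2^2(P,Q)\big)\rightsquigarrow
N\big(0,(1-\rho)\Var_P[\phi_0(X)]+\rho\Var_Q[\psi_0(Y)]\big).
\]
\end{corollary}

\section{Discussion}

For smooth plugin estimators, the Wasserstein risk of the density estimator is an
intermediate quantity that can be skipped. The boundary plays no role in
Proposition~\ref{prop:stab}. Under A1($\lambda$), the same proof therefore gives
Theorem~\ref{thm:main}(i) on the cube when both densities lie in
$\cC^{\alpha-1}(\Omega;M,\gamma)$ and are estimated by wavelets. Unconditional two-sample
bounds of this kind are due to \citet{BM}.

Our argument is specific to estimators with densities. An empirical measure has infinite
negative Sobolev norm when $d\ge2$, and for such estimators the Wasserstein stability
bounds of \citet{MBNW} and \citet{BM} remain the natural tool. We do not reprove those
bounds, the results of \citet{MBNW} on smooth domains, or their efficiency lower bounds.

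\appendix

\section{Proof of the Stability Bound}\label{app:stab}

We prove Proposition~\ref{prop:stab}. Put $u=\hat\phi-\phi_0$ and $v=\hat\psi-\psi_0$, so
that $\nabla u=2(T_0-\hat T)$ and $\nabla v=2(S_0-\hat S)$. The functions
$\phi_0,\psi_0,u,v$ have Lipschitz constants, and hence oscillations, bounded in terms of
$d$ and $\lambda$. Define
\begin{align*}
\Delta&=W_2^2(\hat P,\hat Q)-\int\phi_0\,d\hat P-\int\psi_0\,d\hat Q,&
D&=\|\nabla u\|_{L^2(P)}^2+\|\nabla v\|_{L^2(Q)}^2,\\
\varepsilon^2&=\|\tilde p-p\|_{-1}^2+\|\tilde q-q\|_{-1}^2,&
\delta&=\int(p/2-\tilde p)_++\int(q/2-\tilde q)_+.
\end{align*}

\noindent\textbf{Step 1: Truncation.}
Since $\int\tilde q_+=1+\int\tilde q_-$, we have
$\|\hat q-\tilde q_+\|_1=\|\tilde q_+-\tilde q\|_1=\int\tilde q_-\le\delta$. Therefore
\begin{equation}\label{eq:L1}
\|\hat q-\tilde q\|_1\le2\delta,\qquad\int(q-2\hat q)_+\le6\delta,
\end{equation}
and the same holds for $p$. As $\hat q-\tilde q$ has mean zero, replacing $\hat q$ by
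$\tilde q$ in the integral of a function of bounded oscillation costs $O(\delta)$.

\medskip\noindent\textbf{Step 2: Lower Bound on $\Delta$.}
Consider the slack in the dual constraint,
\[
G(x,y)=\|x-y\|^2-\phi_0(x)-\psi_0(y)
=2\big[\varphi_0(x)+\varphi_0^*(y)-\langle x,y\rangle\big].
\]
Every $y\in\cX$ equals $T_0(z)$ for some $z\in\cX$. On the cube, this is because
$T_0(\Omega)$ is compact and has full $Q$-measure. On $\R^d$, it follows from strong
convexity. This $z$ is the unique maximizer in the definition of $\varphi_0^*(y)$, so
$z=S_0(y)$, and A1($\lambda$) gives
\[
G(x,y)=2\big[\varphi_0(x)-\varphi_0(z)-\langle T_0(z),x-z\rangle\big]
\ge\lambda^{-1}\|x-S_0(y)\|^2\ge\lambda^{-3}\|T_0(x)-y\|^2 .
\]
By \eqref{eq:primal} for the fitted pair,
\[
\Delta=\int G(x,\hat T(x))\,d\hat P(x)=\int G(\hat S(y),y)\,d\hat Q(y).
\]
Hence $\|\nabla u\|^2_{L^2(\hat P)}+\|\nabla v\|^2_{L^2(\hat Q)}\lesssim\Delta$, and in
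particular $\Delta\ge0$. The gradients are bounded, so the second inequality in
\eqref{eq:L1} yields
\begin{equation}\label{eq:lower}
D\lesssim\Delta+\delta.
\end{equation}

\noindent\textbf{Step 3: Upper Bound on $\Delta$.}
By \eqref{eq:dual} for the fitted pair, $\Delta=\int u\,d\hat P+\int v\,d\hat Q$. By weak
duality for the population pair, $\int u\,dP+\int v\,dQ\le0$. Subtracting, and using Step~1,
\begin{equation}\label{eq:upper}
\Delta\le\int u(\tilde p-p)+\int v(\tilde q-q)+C\delta
\le\varepsilon\sqrt{\gamma D}+C\delta.
\end{equation}
The last step uses the definition of $\|\cdot\|_{-1}$, the Cauchy--Schwarz inequality, and
$p,q\ge1/\gamma$. If $\tilde p=p$, the first integral vanishes and no lower bound on $p$
is needed.

Together, \eqref{eq:lower} and \eqref{eq:upper} give $D\lesssim\varepsilon\sqrt D+\delta$.
As $D$ is finite, it follows that $D\lesssim\varepsilon^2+\delta$, and then that
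$0\le\Delta\lesssim\varepsilon^2+\delta$. Finally, $\|\hat T-T_0\|_{L^2(P)}^2\le D/4$, and
by Step~1 the second term in the proposition is at most $\Delta+C\delta$.\qed

\medskip
By \eqref{eq:L1}, $P(\hat p=0)\le6\delta$. The bound thus holds for any uniformly bounded
choice of $\hat T-\Id$ on the set where $\hat p$ vanishes.

\section{Smoothness Classes and Density Estimation}\label{app:density}

\subsection{Standard Properties of Kernels and Wavelets}

Write $k=k_h$ with $h\le1$, and $Af=\int k(\cdot,y)f(y)dy$. In both settings, the mean-zero
functions in $L^2(\Omega)$ have an orthonormal basis which splits into blocks
$B_0,B_1,\dots$ with the following properties. Here $f_j$ denotes the projection of $f$
onto the span of $B_j$.
\begin{enumerate}
\item[(D1)] The kernel $k$ is symmetric, $A1=1$, $|k|\lesssim h^{-d}$, and $k(x,y)=0$ when
$x$ and $y$ are at distance greater than $Ch$ in $\Omega$.
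\item[(D2)] For $0<s\le\alpha+1$,
\[
\Big\|\sum_{e\in B_j}e^2\Big\|_\infty\lesssim2^{jd},\qquad
\|f_j\|_2\lesssim2^{-js}\|f\|_{\cC^s},\qquad
\sum_j4^j\|f_j\|_2^2\lesssim\|\nabla f\|_2^2.
\]
\item[(D3)] Each $e\in B_j$ satisfies $Ae=a_ee$, where
\[
|a_e|\lesssim1\wedge(2^jh)^{-d},\qquad |1-a_e|\lesssim w_j:=1\wedge(2^jh)^\beta .
\]
Here $\beta=2\lceil\alpha\rceil$ in setting (T), and $\beta=2\alpha+1$ in setting (C).
\end{enumerate}

\noindent\emph{Kernels.} Property (D1) is immediate. Let $B_j$ consist of the normalized
sines and cosines with frequencies $\xi\in\mathbb Z^d$, $2^j\le\|\xi\|<2^{j+1}$. The first
and third bounds in (D2) follow from counting and from Parseval's identity. For the second,
let $\tau_\ell$ be the translation by $2^{-j-2}$ in coordinate $\ell$. For each frequency
in the block, the Fourier multiplier of some $\tau_\ell-\Id$ has modulus at least
$c(d)>0$. So, for an integer $r>s$,
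\[
\|f_j\|_2\lesssim\sum_{\ell=1}^d\|(\tau_\ell-\Id)^rf\|_2\lesssim2^{-js}\|f\|_{\cC^s}.
\]
In (D3), we have $a_e=\mathcal FK(h\xi)$, and $\mathcal FK$ is an even Schwartz function.
The Taylor series of $\mathcal FK-1$ at zero has no terms of odd degree and none of degree
below $2\alpha$. It therefore vanishes to order $2\lceil\alpha\rceil$.

\medskip\noindent\emph{Wavelets.} Let $j_0\ge1$ be the coarsest level. For $j\ge j_0$, let
$B_j$ be the wavelets of level $j$. Let $B_0$ be an orthonormal basis of the mean-zero
functions in the span of the scaling functions, and leave the other blocks empty. Then
(D3) holds, with $a_e=1$ for $j\le J$ and $a_e=0$ for $j>J$. Scaling functions and wavelets
of level $j$ are $O(2^{jd/2})$, and their supports have diameter $O(2^{-j})$ and bounded
overlap. Since the scaling functions span the constants, this gives (D1), as well as the
first bound in (D2). The other two bounds are the usual estimates for the wavelet
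coefficients of H\"older and $H^1$ functions \citep[Chapter~3]{Cohen}.

\subsection{Proof of Lemma~\ref{lem:density}}

Let $h=h_m$. By (D1), $\|\tilde q\|_1\lesssim1$ and $\|\tilde q\|_\infty\lesssim h^{-d}$, so
we may assume that $m$ exceeds any given constant. Note that
$h^{2\alpha}\vee m^{-1}\lesssim R_m$. Splitting the sum at $2^j=1/h$ gives
\begin{equation}\label{eq:geom}
\sum_{j\ge0}2^{-js}w_j\lesssim h^s\qquad\text{for each fixed }0<s<\beta.
\end{equation}
By (D2) and the Cauchy--Schwarz inequality, $\|f\|_{-1}\lesssim\|f\|_*$ for mean-zero
$f\in L^2(\Omega)$, where $\|f\|_*^2=\sum_j4^{-j}\|f_j\|_2^2$ is a Hilbert norm. Part (i)
follows from the first three steps below, and part (ii) is the fourth.

\medskip\noindent\textbf{Step 1: Bias.} We have $\E\tilde q=Aq$. By (D2), (D3) and
\eqref{eq:geom},
\[
\|Aq-q\|_*\lesssim\sum_j2^{-j}w_j2^{-j(\alpha-1)}\lesssim h^\alpha\lesssim R_m^{1/2}.
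\]

\noindent\textbf{Step 2: Fluctuations.} Since $k(\cdot,y)-1=\sum_ea_ee(y)e$, for every $y$
we have
\[
\|k(\cdot,y)-1\|_*^2\lesssim\sum_j2^{j(d-2)}\big(1\wedge(2^jh)^{-2d}\big)\lesssim
\left\{\begin{array}{ll}1,&d=1\\ \log(2/h),&d=2\\ h^{2-d},&d\ge3\end{array}\right\}
\lesssim mR_m .
\]
Thus $\tilde q-Aq$ is the average of the independent centered vectors
$Z_i=k(\cdot,Y_i)-Aq$, which satisfy $\|Z_i\|_*^2\lesssim mR_m$. In the expansion of
$\E\|\sum_iZ_i\|_*^4$, a term vanishes if some index occurs exactly once. At most $3m^2$
terms remain, so
\[
\E\|\tilde q-Aq\|_*^4\lesssim m^{-4}\cdot m^2\cdot(mR_m)^2=R_m^2.
\]

\noindent\textbf{Step 3: Small Values of $\tilde q$.} By (D1),
$\|Aq-q\|_\infty\lesssim h^{1\wedge(\alpha-1)}$, which is at most $1/(4\gamma)$ for large
$m$. Fix $x$. The event $\tilde q(x)<q(x)/2$ then forces
$\tilde q(x)-Aq(x)<-1/(4\gamma)$. The variables $k(x,Y_i)$ are $O(h^{-d})$ and have variance
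$O(h^{-d})$, so by Bernstein's inequality this event has probability at most
$\exp(-cmh^d)$. By the inequality of Jensen and Fubini's theorem,
\[
\E\Big(\int(q/2-\tilde q)_+\Big)^2\le\int\E(q/2-\tilde q)_+^2
\lesssim h^{-2d}e^{-cmh^d}\lesssim m^{-2},
\]
because $mh^d$ grows like a positive power of $m$ when $\alpha>1$.

\medskip\noindent\textbf{Step 4: Linear Functionals.} Let $\|g\|_{\cC^{\alpha+1}}\le1$.
Under the hypothesis of (ii), $\beta>2\alpha>\alpha+1$. By symmetry of $k$,
\[
L:=\int g\tilde q-\int g\,dQ_m=\int(Ag-g)\,dQ_m.
\]
The function $Ag-g$ has mean zero, and $\|(Ag-g)_j\|_2\lesssim w_j2^{-j(\alpha+1)}$.
By \eqref{eq:geom},
\[
|\E L|\le\sum_j\|(Ag-g)_j\|_2\|q_j\|_2\lesssim\sum_j2^{-2j\alpha}w_j\lesssim h^{2\alpha},
\qquad
\Var L\le\frac Mm\|Ag-g\|_2^2\lesssim\frac{h^{2(\alpha+1)}}m .
\]
Hence $\E L^2\lesssim R_m^2$.\qed

\section{Proof of the Upper Bounds}\label{app:main}

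We prove Theorem~\ref{thm:main}. The first task is to check that A1 holds in every case,
with a constant depending only on the given parameters.

In setting (T), apply Theorem~\ref{thm:reg}, with $3/2$ in place of $\alpha$ if $\alpha$
is an integer. The Hessians of $\varphi_0$ and $\varphi_0^*$ are then bounded. At
corresponding points they are inverse matrices, so A1 holds.

In setting (C), A1 is assumed in part (i). In part (ii), we use the Jacobian argument of
\citet{Gigli}. The map $S_0=\nabla\varphi_0^*$ is $\cC^1$ and pushes $Q$ onto $P$. For
every ball $B\subseteq\Omega$,
\[
\gamma^{-1}|B|\le Q(B)\le P(S_0(B))\le\gamma\int_B\det\nabla^2\varphi_0^*.
\]
So $\det\nabla^2\varphi_0^*\ge\gamma^{-2}$, and the eigenvalues of $\nabla^2\varphi_0^*$
are bounded below as well as above. The image of $S_0$ is a compact subset of $\Omega$ of
full $P$-measure, and therefore equals $\Omega$. Thus $S_0$ is a bijection of $\Omega$,
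and its inverse $T_0$ has derivative $(\nabla^2\varphi_0^*)^{-1}\circ T_0$. This gives A1.

Proposition~\ref{prop:stab} therefore applies. Let
$\cE=\cE(\tilde p,p)+\cE(\tilde q,q)$, where the first term is zero in setting (C).
By Lemma~\ref{lem:density}(i), $(\E\,\cE^2)^{1/2}\lesssim R_{n\wedge m}$. This proves
part~(i).

For part (ii), since $W_2^2(P,Q)=\int\phi_0\,dP+\int\psi_0\,dQ$, the remainder in
\eqref{eq:expansion} is
\[
r_{nm}=\Big[W_2^2(\hat P,\hat Q)-\int\phi_0\tilde p-\int\psi_0\tilde q\Big]
+\Big[\int\phi_0\tilde p-\int\phi_0\,dP_n\Big]
+\Big[\int\psi_0\tilde q-\int\psi_0\,dQ_m\Big].
\]
The first bracket is $O(\cE)$ by Proposition~\ref{prop:stab}. In setting (T), both
potentials have bounded $\cC^{\alpha+1}$ norm by Theorem~\ref{thm:reg}. In setting (C),
the second bracket is zero, and $\psi_0$ has bounded $\cC^{\alpha+1}$ norm by hypothesis.
Lemma~\ref{lem:density}(ii) thus bounds the last two brackets, and
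$(\E r_{nm}^2)^{1/2}\lesssim R_{n\wedge m}$. The linear part of \eqref{eq:expansion} has
mean zero and variance $\Var_P[\phi_0(X)]/n+\Var_Q[\psi_0(Y)]/m$. Taking expectations
gives the bias bound, and Minkowski's inequality gives the risk bound.\qed

\end{document}
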